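\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The failure of Griffiths' conjecture in fixed rank]{Two-sided bounds for the failure of Griffiths' conjecture in fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffiths conjectured that every ample vector bundle carries a Hermitian metric with positive curvature. This holds on curves and was recently disproved on surfaces. We bound the size of the failure from both sides. We construct ample bundles of rank two on $n$-folds for which the curvature of every Hermitian metric has at least $\lfloor\sqrt{n+1}\rfloor-1$ negative eigenvalues at some vector. Hence the conjecture remains false if one allows any loss depending only on the rank, and this is so even for continuous norms. In the other direction, the dual of every ample bundle of rank $r$ on an $n$-fold carries a continuous norm with at least $\lceil n/r\rceil$ positive directions everywhere.
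\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r$ on a complex projective manifold $X$ of dimension $n$. A Hermitian metric $h$ on $E$, with Chern curvature $F_h$, attaches to each unit vector $v\in E_x$ a Hermitian form on $T_xX$,
$$\Theta_h(v)\colon w\longmapsto h\big(F_h(w,\bar w)v,v\big).$$
The metric is \textit{Griffiths positive} when all these forms are positive definite. This forces $E$ to be ample, and Griffiths \cite{Gri} conjectured that every ample bundle has such a metric. The case $r=1$ is classical. The case $n=1$ is due to Umemura and Campana--Flenner \cite{Ume,CF}, and Murakami \cite{Mur} reproved it by solving the system of equations proposed by Demailly \cite{Dem21}.

The general conjecture is false. Du and Xie \cite{DX} found a counterexample of rank two on an abelian surface, and there are others on the quadric surface \cite{OAI}. The examples of Liu and Wan \cite{LW} on Hirzebruch surfaces also exclude convex Finsler metrics. It remains to find out how many of the $n$ eigenvalues ampleness does control. By a theorem of Li, Zhang and Zhang \cite{LZZ}, an ample bundle has a metric of positive mean curvature, so one eigenvalue can always be made positive. In particular, an example on a surface loses only one eigenvalue. Le Potier's theorem \cite{LeP}, that $H^q(X,K_X\otimes E)=0$ for ample $E$ and $q\ge r$, suggests that the loss might be bounded in terms of $r$ in every dimension.

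We show that it is not. We also show that a fixed proportion of the eigenvalues survives, if Hermitian metrics are replaced by continuous norms. Curvature is then measured in the viscosity sense. We write $\Lv f$ for the Levi form of a function $f$.

\begin{defn}
A \textit{norm} on $E^*$ is a continuous function $G\colon E^*\to[0,\infty)$ which is a complex norm on each fiber. A \textit{test} for $G$ at a nonzero $\xi_0\in E_x^*$ is a pair $(\xi,f)$, defined near $x$, of a holomorphic section $\xi$ with $\xi(x)=\xi_0$ and a $C^2$ function $f$ such that
$$\log G(\xi)\le f,\qquad\text{with equality at }x.$$
The \textit{eigenvalues of the test} are those of $\Lv f$ at $x$.
\end{defn}

Suppose that $G$ is the dual norm of a Hermitian metric $h$, and let $v$ be the unit vector corresponding to $\xi_0$. The standard formula for $\Lv\log G(\xi)$ shows that every test satisfies
\begin{equation}\label{eq: herm}
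2\Lv f\ge\Theta_h(v)\quad\text{at }x,
\end{equation}
with equality when $f=\log G(\xi)$ and the covariant derivative of $\xi$ vanishes at $x$. So all tests have $p$ positive eigenvalues if and only if all the forms $\Theta_h(v)$ do. For a general norm, this condition is a strict form of the $(n-p)$-plurisubharmonicity of $\log G(\xi)$ in the sense of Hunt and Murray \cite{HM}. When $p=n$, it makes $G$ a convex plurisubharmonic Finsler metric, as studied in \cite{Dem99,LW}.

We prove the following two bounds.

\begin{thm}\label{thm: main}
\leavevmode
\begin{enumerate}[font=\normalfont]
\item\label{item: neg} Let $d\ge1$, $r\ge2$ and $n\ge d(d+2)$. There is an ample vector bundle $E$ of rank $r$ on a projective manifold of dimension $n$ such that every norm on $E^*$ has a test with at least $d$ negative eigenvalues. In particular, for every Hermitian metric $h$ on $E$, some form $\Theta_h(v)$ has at least $d$ negative eigenvalues.
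\item\label{item: pos} Let $E$ be any ample vector bundle of rank $r$ on a projective manifold of dimension $n$. Then $E^*$ carries a norm all of whose tests have at least $\lceil n/r\rceil$ positive eigenvalues.
\end{enumerate}
\end{thm}

Part \eqref{item: pos} is new for $1<r<n$. For $r\ge n$ it follows from \cite{LZZ}. The two bounds agree for $(r,n)=(2,3)$, but not for large $n$; see Section \ref{sec: rem}.

The examples bear on two related problems. A line bundle $S$ is \textit{$q$-ample} if, for every coherent sheaf $\mathcal F$, the groups $H^i(S^k\otimes\mathcal F)$ vanish for $i>q$ and $k\gg0$. It is \textit{$q$-positive} if it has a smooth metric whose curvature has at most $q$ nonpositive eigenvalues at each point. The second property implies the first \cite{AG}, and Demailly, Peternell and Schneider \cite{DPS} asked about the converse. The converse holds for $q=\dim-1$ \cite{Yang}, and Ottem \cite{Ott} disproved it for $\frac12\dim-1<q<\dim-2$. Next, a manifold is \textit{$q$-convex} if it has a smooth exhaustion function with at most $q-1$ nonpositive Levi eigenvalues outside a compact set. The Hartshorne--Schneider conjecture \cite[Conjecture 4.1]{Dem99} predicted this for the complement of a submanifold of codimension $q$ with ample normal bundle. The counterexample in \cite{LW} has codimension two and a $3$-convex complement. In both problems the failure is unbounded, already in the first nontrivial case.

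\begin{cor}\label{cor: main}
For every $d\ge1$, the following exist:
\begin{enumerate}[font=\normalfont]
\item a $1$-ample line bundle on a projective manifold of dimension $(d+1)^2$ which is not $d$-positive;
\item a submanifold of codimension two in a projective manifold, with ample normal bundle, whose complement is not $(d+1)$-convex.
\end{enumerate}
\end{cor}

From \cite{DX} we take the idea of playing an obstruction that is open in the Euclidean topology against ampleness, which is open in the Zariski topology. The use of convexity in such an obstruction appears in \cite{LW}. Both papers deform a split bundle on a fixed base. Here we fix the tautological bundle of a Grassmannian and let the base degenerate to a reducible variety. The main point is that the obstruction can be checked on each component separately, with no compatibility condition where the components meet.

In Section \ref{sec: bar}, we introduce barriers and derive their consequences from the maximum principle. Section \ref{sec: grass} constructs a barrier near certain reducible subvarieties of a Grassmannian (Proposition \ref{prop: ambient}). Section \ref{sec: wr} finds a complete intersection of this type and proves Theorem \ref{thm: main} \eqref{item: neg} and Corollary \ref{cor: main}. Section \ref{sec: pos}, which can be read independently, proves Theorem \ref{thm: main} \eqref{item: pos} by Perron's method and an a priori estimate (Proposition \ref{prop: apriori}). Section \ref{sec: rem} lists what remains open.

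\section{Proof}

\subsection{Barriers}\label{sec: bar}

The following conventions are in force throughout.

\begin{notation}
\leavevmode
\begin{itemize}
\item We regard $\Lv f=\sum f_{i\bar j}w_i\bar w_j$ and metrics on manifolds as Hermitian forms on tangent spaces.
\item $\PP(F)$ is the bundle of lines in $F$, and $\OO(-1)$ is its tautological line bundle. Thus $E$ is ample if $\OO(1)$ is ample on $\PP(E^*)$.
\item For a subset $K$ of a vector bundle, $K_x$ is its fiber and $\conv K_x$ is the convex hull of that fiber. If $K_x$ is compact, the extreme points of $\conv K_x$ lie in $K_x$, and a convex function attains its maximum over $\conv K_x$ at one of them.
\end{itemize}
\end{notation}

\begin{defn}
A \textit{$d$-barrier} for $E$ is a compact set $K\subset E^*$, not contained in the zero section, with the following property. For each $x\in X$ and each nonzero extreme point $\xi_0$ of $\conv K_x$, there are a holomorphic section $\xi$ and a smooth real function $f$ near $x$ such that
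$$\xi(x)=\xi_0,\qquad f(x)=0,\qquad e^f\xi\text{ takes values in }K,$$
and $\Lv f$ has at least $d$ positive eigenvalues at $x$.
\end{defn}

\begin{lem}\label{lem: barrier}
Suppose that $E$ has a $d$-barrier $K$.
\begin{enumerate}[font=\normalfont]
\item Every norm on $E^*$ has a test with at least $d$ negative eigenvalues.
\item If $r=2$, then $S=\OO(-1)$ on $\PP(E)$ is not $d$-positive.
\item If $r=2$, then the complement of the zero section $Y\subset E$ in the compactification $\overline E=\PP(E\oplus\OO_X)$ is not $(d+1)$-convex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $G$ be a norm and $M=\max_KG>0$. By convexity, $M$ is attained at an extreme point $\xi_0$ of some $\conv K_x$. With $\xi$ and $f$ as in the definition, we have $\log G(\xi)\le\log M-f$, with equality at $x$. This is the required test.

(2) A metric on $S$ is a smooth positive homogeneous function $H$ on $E\setminus Y$, and its curvature is a positive multiple of $-\Lv\log H$. Let $M>0$ be the maximum of $|\xi_0(v_0)|$ over $x\in X$, $\xi_0\in K_x$ and $v_0\in E_x$ with $H(v_0)=1$. We may assume that it is attained with $\xi_0$ extreme. Near $v_0$,
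$$\log H(v)\ge f+\log|\xi(v)|-\log M,$$
with equality at $v_0$. As $\log|\xi(v)|$ is pluriharmonic, $\Lv\log H$ dominates the pullback of $\Lv f$ at $[v_0]$. That pullback is nonnegative on a subspace of $T_{[v_0]}\PP(E)$ of dimension $d+1$. So the curvature has at least $d+1$ nonpositive eigenvalues there.

(3) Let $\chi$ be a smooth exhaustion function of $\overline E\setminus Y$, and let $\Gamma\subset\overline E\setminus Y$ be a compact set containing $\overline E\setminus E$. For $\rho>0$, the set
$$C_\rho=(\overline E\setminus E)\cup\{v\in E\mid|\xi(v)|\ge\rho\text{ for some }\xi\in K\}$$
is a compact subset of $\overline E\setminus Y$. It comes arbitrarily close to $Y$ as $\rho\to0$. For small $\rho$, the maximum of $\chi$ on $C_\rho$ is therefore attained at a point $v_0\in E_x$ outside $\Gamma$. Choose an extreme point $\xi_0$ with $|\xi_0(v_0)|\ge\rho$, and the corresponding $\xi$ and $f$. Let $F\ni x$ be a germ of submanifold of dimension $d$ on which $f$ is strictly plurisubharmonic. Taylor's formula gives a holomorphic $g$ on $F$ with $g(x)=0$ and $\operatorname{Re}g\le f$. The submanifold
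$$\{v\in E|_F\mid e^g\xi(v)=\xi_0(v_0)\}$$
has dimension $d+1$, passes through $v_0$, and lies in $C_\rho$. Hence $\Lv\chi$ has at least $d+1$ nonpositive eigenvalues at $v_0$.
\end{proof}

\subsection{Construction of a barrier on a Grassmannian}\label{sec: grass}

Let $\cP$ be a Hermitian vector space of dimension $N$ and let $W$ be the Grassmannian of $2$-planes in $\cP$. Let $V\subset W\times\cP$ be the tautological bundle and $A=\det V^*$, with their induced metrics. Put $\omega=\Lv\log|v_1\wedge v_2|$, where $v_1,v_2$ is a local holomorphic frame of $V$. Fix an integer $0\le m\le N-3$.

\begin{defn}
A closed algebraic subset $Z\subset W$ is \textit{$m$-special} if there is a finite family $\cT$ of subspaces of $\cP$ such that
$$\dim T\le m+1\ \ (T\in\cT),\qquad\bigcap_{T\in\cT}T=0,\qquad V_x\cap T\ne0\ \ (x\in Z,\ T\in\cT).$$
\end{defn}

Such a set is a proper subset of $W$, because a general $2$-plane meets $T$ trivially. On $Z$, the vectors of $V_x\cap T$ span $V_x$ as $T$ varies, and each of them stays constant along a subvariety of codimension at most $m$. The next proposition gives a version of this structure that persists near any finite union of such sets.

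\begin{prop}\label{prop: ambient}
Let $Z_1,\dots,Z_s\subset W$ be nonempty and $m$-special. There is a proper algebraic subset $\Sigma\subset W$ with the following property. For every $\varepsilon>0$, there are an open set $\Omega\supset\bigcup_\alpha Z_\alpha$ and a compact set $K\subset V$, invariant under scalars of modulus one, such that:
\begin{enumerate}[font=\normalfont]
\item\label{item: nonzero} $K_x$ contains a nonzero vector for every $x\in\Omega\setminus\Sigma$.
\item\label{item: ext} If $x\in\Omega$ and $\xi_0$ is a nonzero extreme point of $\conv K_x$, then there are a holomorphic section $\xi$ of $V$ and a smooth function $f$ near $x$ such that $\xi(x)=\xi_0$, $f(x)=0$, the section $e^f\xi$ takes values in $K$, and $\Lv f\ge-\varepsilon\omega$ on a subspace of $T_xW$ of codimension at most $m$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: auxiliary functions.} Let $\cT_\alpha$ be a family of subspaces for $Z_\alpha$. For $T\in\cT_\alpha$, let $p_T$ be the orthogonal projection onto $T$, and let $\mathcal B_T$ be an orthonormal basis of the annihilator of $T$ in $\cP^*$. For $\ell\in\mathcal B_T$, let $\|\ell\|_x$ be the norm of $\ell|_{V_x}$. Put
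$$u_\ell(x)=\log\|\ell\|_x,\qquad u_T(x)=\frac12\log\sum_{\ell\in\mathcal B_T}\|\ell\|_x^2,\qquad w_\alpha=\frac1{2\mu}\log\sum_i|s_{\alpha,i}|^2,$$
where the $s_{\alpha,i}$ are finitely many sections of some power $A^\mu$ whose common zero set is $Z_\alpha$. Since
$$\|\ell\|_x=\frac{|\ell(v_1)v_2-\ell(v_2)v_1|}{|v_1\wedge v_2|},$$
the functions $u_\ell$ and $u_T$ have the same form as $w_\alpha$, with $\mu=1$. Each of these functions has a continuous exponential. Each is smooth and satisfies $\Lv\ge-\omega$ outside the proper algebraic subset where it equals $-\infty$. Put
$$u=\sum_\alpha\Big(w_\alpha+\sum_{T\in\cT_\alpha}u_T\Big),\qquad\Sigma=\{u=-\infty\},$$
and let $\nu$ be the number of terms in $u$.

Let $\sigma_T(x)$ be the minimum of $\dist(\xi,T)$ over unit vectors $\xi\in V_x$. This function is continuous, and it vanishes on $Z_\alpha$ when $T\in\cT_\alpha$. We claim that
\begin{equation}\label{eq: dist}
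\|\ell\|_x\,\dist(\xi,T)\le\sigma_T(x)\,e^{u_T(x)}\quad\text{for every unit vector }\xi\in V_x\cap\ker\ell.
\end{equation}
Complete $\xi$ to an orthonormal basis $\xi,\xi'$ of $V_x$, and put $q=\mathrm{Id}-p_T$. The smaller singular value of $q|_{V_x}$ is $\sigma_T(x)$. The larger one is at most the Hilbert--Schmidt norm, which is $e^{u_T(x)}$. Hence $|q\xi\wedge q\xi'|\le\sigma_T(x)e^{u_T(x)}$. The contraction of $q\xi\wedge q\xi'$ with the unit covector $\ell$ is $\pm\ell(\xi')q\xi$. Its norm is the left-hand side of \eqref{eq: dist}, which proves the claim.

\textit{Step 2: the sets $K$ and $\Omega$.} Let $\delta=\min\{1,\varepsilon/(2\nu)\}$. For each triple $j=(\alpha,T,\ell)$ with $T\in\cT_\alpha$ and $\ell\in\mathcal B_T$, put
$$\phi_j=2u-w_\alpha-u_T+u_\ell,$$
where the two subtracted terms are cancelled against terms of $2u$. Thus $\phi_j$ is a sum of at most $2\nu$ functions from Step 1. It equals $-\infty$ on $\Sigma$, and $\delta\Lv\phi_j\ge-\varepsilon\omega$ where it is finite. Define
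$$K_j=\big\{(x,\xi)\in V\ \big|\ \ell(\xi)=0,\ \ |\xi|\le2|p_T\xi|,\ \ |p_T\xi|\le e^{\delta\phi_j(x)}\big\},\qquad K=\bigcup_jK_j.$$
The set $K$ is compact and invariant under scalars of modulus one, and $K_x=\{0\}$ for $x\in\Sigma$.

Because $\bigcap_{T\in\cT_\alpha}T=0$, there is $\gamma\in(0,\frac12]$ such that, for each $\alpha$, every unit vector of $\cP$ has distance at least $2\gamma$ from some $T\in\cT_\alpha$. Put
$$c=\frac{\gamma}{2\sqrt N},\qquad\Lambda=(2/c)^{1/\delta}\ge\sqrt N.$$
By compactness of $W$, there is $R$ such that $w_\alpha(x)\le-R+\log\Lambda$ implies $\sigma_T(x)\le\gamma/\Lambda$ for all $T\in\cT_\alpha$. Let $\Omega=\{\min_\alpha w_\alpha<-R\}$.

Fix $x\in\Omega\setminus\Sigma$, and let $\beta$ be an index minimizing $w_\beta(x)$. With $\rho=e^{\delta(2u-w_\beta)(x)}>0$, we have
\begin{equation}\label{eq: radius}
e^{\delta\phi_j(x)}=\rho\,\Big(e^{w_\beta(x)-w_\alpha(x)}\cdot\|\ell\|_xe^{-u_T(x)}\Big)^\delta.
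\end{equation}
Both factors in the parentheses are at most $1$. Call $j$ \textit{active} if both are at least $1/\Lambda$. By \eqref{eq: dist} and the choice of $R$,
\begin{equation}\label{eq: active}
\dist(\xi,T)\le\gamma|\xi|\quad\text{if $j$ is active and }\xi\in V_x\cap\ker\ell.
\end{equation}
If such a vector $\xi$ is nonzero, then $|\xi|<2|p_T\xi|$, because $\gamma\le\frac12$.

\textit{Step 3: $\conv K_x$ contains the ball of radius $c\rho$ in $V_x$.} For each $T\in\cT_\beta$, choose $\ell\in\mathcal B_T$ maximizing $\|\ell\|_x$, and a unit vector $\xi_T\in V_x\cap\ker\ell$. Then $\|\ell\|_xe^{-u_T(x)}\ge1/\sqrt N$, so $(\beta,T,\ell)$ is active. By \eqref{eq: radius} and \eqref{eq: active}, the set $K_x$ contains $t\xi_T$ whenever $|t|\le\rho/\sqrt N$.

Fix $T_1\in\cT_\beta$, and choose $T_2\in\cT_\beta$ with $\dist(\xi_{T_1},T_2)\ge2\gamma$. Since $\dist(\xi_{T_2},T_2)\le\gamma$, the component of $\xi_{T_1}$ orthogonal to $\xi_{T_2}$ has length at least $\gamma$. By Cramer's rule, every $\xi\in V_x$ is of the form $t_1\xi_{T_1}+t_2\xi_{T_2}$ with $|t_i|\le|\xi|/\gamma$. If $|\xi|\le c\rho$, then $|t_1|+|t_2|\le\rho/\sqrt N$, so $\xi\in\conv K_x$. This proves the assertion of this step, and also \eqref{item: nonzero}.

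\textit{Step 4: extreme points.} There is nothing to prove in \eqref{item: ext} for $x\in\Sigma$, so we keep $x$ as above. Let $\xi_0$ be an extreme point of $\conv K_x$, and choose $j=(\alpha,T,\ell)$ with $\xi_0\in K_j$. By Step 3,
$$c\rho\le|\xi_0|\le2e^{\delta\phi_j(x)}.$$
Comparing with \eqref{eq: radius}, we see that $j$ is active. Therefore $|\xi_0|<2|p_T\xi_0|$.

Since $\|\ell\|_x\ne0$, the spaces $V_y\cap\ker\ell$ form a holomorphic line bundle near $x$. Let $\xi$ be a local holomorphic section of it with $\xi(x)=\xi_0$, and put
$$f=\delta\phi_j-\log|p_T\xi|+\mathrm{const},\qquad f(x)=0.$$
The inequality $|\xi|<2|p_T\xi|$ persists near $x$, and the ratio $|p_T(e^f\xi)|/e^{\delta\phi_j}$ is constant. So $e^f\xi$ takes values in $K_j$. Finally, $\Lv\log|p_T\xi|$ is pulled back from $\PP(T)$, which has dimension at most $m$. Hence it vanishes on a subspace of $T_xW$ of codimension at most $m$, and there $\Lv f\ge-\varepsilon\omega$.
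\end{proof}

\subsection{Pencils of polynomials}\label{sec: wr}

Fix $d\ge1$ and put $n=d(d+2)$. Let $\cP$ be the space of polynomials in one variable of degree at most $n+1$, with any Hermitian inner product. Then $N=n+2$ and $\dim W=2n$. We apply Section \ref{sec: grass} with $m=n-d$.

The Wronskian $v_1v_2'-v_1'v_2$ is linear in $v_1\wedge v_2$. Fix distinct points $z_1,\dots,z_{d+2}\in\mathbb C$. The values at these points of the Wronskian and of its first $d-1$ derivatives are $n$ sections $h_1,\dots,h_n$ of $A$. Let $X_0\subset W$ be their common zero set. The description of such sets by Schubert conditions goes back to Eisenbud and Harris \cite{EH}. We need only the following elementary statement.

\begin{lem}\label{lem: special}
The set $X_0$ is contained in a finite union of $(n-d)$-special sets.
\end{lem}

\begin{proof}
Consider tuples $\mathbf a=(a_1,\dots,a_{d+2})$ of integers with $0\le a_i\le d/2$, and put $a=\sum a_i$. Let $\cP_{\mathbf a}\subset\cP$ consist of the multiples of $\prod_i(z-z_i)^{a_i}$. Let $T_i\subset\cP_{\mathbf a}$ consist of the elements vanishing to order at least $d+1-a_i$ at $z_i$. Then
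$$\dim\cP_{\mathbf a}=n+2-a,\qquad\dim T_i=n-d+1-(a-2a_i).$$
Define the closed algebraic set
$$Z_{\mathbf a}=\{x\in W\mid V_x\subset\cP_{\mathbf a},\ \ V_x\cap T_i\ne0\text{ for all }i\}.$$

Let $x\in X_0$, and let $b_i<b_i'$ be the two vanishing orders at $z_i$ of nonzero elements of $V_x$. The Wronskian vanishes to order exactly $b_i+b_i'-1$ at $z_i$, so $b_i+b_i'\ge d+1$. Put $a_i=\min\{b_i,\lfloor d/2\rfloor\}$. Then $b_i'\ge d+1-a_i$. This is clear if $a_i=b_i$, and otherwise it follows from $b_i'\ge\lfloor d/2\rfloor+2$. Thus $x\in Z_{\mathbf a}$. It remains to show that each $Z_{\mathbf a}$ is $(n-d)$-special.

If $a\ge d$, take for $\cT$ a finite family of hyperplanes of $\cP_{\mathbf a}$ with zero intersection. They have dimension $n+1-a\le n-d+1$, and every $2$-plane in $\cP_{\mathbf a}$ meets each of them nontrivially.

If $a<d$, take $\cT=\{T_i\mid2a_i\le a\}$. These subspaces have dimension at most $n-d+1$, and at most one index is omitted. We count, with multiplicity, the zeros of a polynomial in their intersection. If no index is omitted, there are at least
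$$a+\sum_{i=1}^{d+2}(d+1-2a_i)=n+d+2-a\ge n+3.$$
If the index $k$ is omitted, there are at least
$$(n+d+2-a)-(d+1-2a_k)=n+1+(2a_k-a)\ge n+2.$$
Since the degree is at most $n+1$, the intersection is zero in both cases.
\end{proof}

We next show that $V^*$ is ample on a general complete intersection, with a uniform margin. Let $\mathcal S=H^0(W,A^{n+1})^{\oplus n}$. For $P=(P_1,\dots,P_n)\in\mathcal S$, let $X_P\subset W$ be the common zero scheme. We omit pullbacks from $W$ in the notation.

\begin{lem}\label{lem: ample}
There are an integer $b\ge1$ and a nonempty Zariski open set $\mathcal S^\circ\subset\mathcal S$ such that, for $P\in\mathcal S^\circ$, the scheme $X_P$ is a connected manifold of dimension $n$ and $\OO(b)\otimes A^{-1}$ is ample on $\PP(V|_{X_P})$.
\end{lem}

\begin{proof}
For $[\xi]\in\PP(\cP)$, the set $F_\xi=\{x\mid\xi\in V_x\}$ is a linear subspace $\PP^n$ in the Pl\"ucker embedding. Hence every form of degree $n+1$ on $F_\xi$ extends to a section of $A^{n+1}$.

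Suppose that $X_P\cap F_\xi$ is infinite. Then, for some $k\le n$, the sections $P_1,\dots,P_{k-1}$ cut out a subset of $F_\xi$ of pure dimension $n-k+1\ge1$, and $P_k$ vanishes on one of its components. Any $n+2$ distinct points impose independent conditions on forms of degree $n+1$. So, for fixed $\xi$, such tuples $P$ lie in a subset of $\mathcal S$ of codimension at least $n+2$. Since $\dim\PP(\cP)=n+1$, a general $X_P$ meets every $F_\xi$ in a finite set.

For general $P$, the map $\PP(V|_{X_P})\to\PP(\cP)$ is therefore finite, and $\OO(1)$ is ample on $\PP(V|_{X_P})$. Fix one such $P$, and choose $b$ so that $\OO(b)\otimes A^{-1}$ is ample. Ampleness on the fibers of a proper morphism is Zariski open on the base \cite[Theorem 1.2.17]{Laz}, so the same $b$ works on a nonempty Zariski open subset of $\mathcal S$. The remaining assertions are Bertini's theorem.
\end{proof}

\begin{prop}\label{prop: example}
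There is an ample vector bundle of rank two with a $d$-barrier on a projective manifold of dimension $n=d(d+2)$.
\end{prop}

\begin{proof}
Take $b$ and $\mathcal S^\circ$ from Lemma \ref{lem: ample}. Apply Proposition \ref{prop: ambient} to the nonempty sets in Lemma \ref{lem: special}, with $\varepsilon=1/(2b)$. We obtain $\Sigma$, $K$, and an open set $\Omega\supset X_0$.

The tuple $P^0=(h_1^{n+1},\dots,h_n^{n+1})$ has no common zero on the compact set $W\setminus\Omega$. Hence $X_P\subset\Omega$ for all $P$ in a Euclidean neighborhood of $P^0$. A general $X_P$ is not contained in $\Sigma$, and nonempty Zariski open subsets of $\mathcal S$ are dense in the Euclidean topology. So we can choose $P\in\mathcal S^\circ$ with $X_P\subset\Omega$ and $X_P\not\subset\Sigma$.

By the Bloch--Gieseker covering theorem \cite[Theorem 4.1.10]{Laz}, there are a projective manifold $X$, a finite surjective map $\pi\colon X\to X_P$, and a line bundle $L$ on $X$ with $L^b\simeq\pi^*A$. Put
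$$E=\pi^*V^*\otimes L^{-1}.$$
The bundle $\OO(b)$ on $\PP(E^*)$ is the pullback of $\OO(b)\otimes A^{-1}$ under the finite map $\PP(E^*)\to\PP(V|_{X_P})$. Hence $E$ is ample.

The line bundle $L$ is ample as well. Give it the geometric mean of a positively curved metric and the $b$-th root of the metric of $\pi^*A$. For every local holomorphic frame $s$ of $L$, we then have a strict inequality of Hermitian forms
\begin{equation}\label{eq: twist}
\Lv(-\log|s|)>\varepsilon\,\pi^*\omega.
\end{equation}
Define a compact subset $\widetilde K$ of $E^*=\pi^*V\otimes L$ by
$$\widetilde K_x=\{\xi\otimes s\mid\xi\in K_{\pi(x)},\ s\in L_x,\ |s|=1\}.$$
By Proposition \ref{prop: ambient} \eqref{item: nonzero}, it is not contained in the zero section.

A nonzero extreme point of $\conv\widetilde K_x$ has the form $\xi_0\otimes s(x)$, where $\xi_0$ is extreme in $\conv K_{\pi(x)}$ and $s$ is a local holomorphic frame with $|s(x)|=1$. Take $\xi$ and $f$ from Proposition \ref{prop: ambient} \eqref{item: ext}, and put
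$$\tilde\xi=\pi^*\xi\otimes s,\qquad\tilde f=\pi^*f-\log|s|.$$
Then $e^{\tilde f}\tilde\xi$ takes values in $\widetilde K$. The preimage under $d\pi$ of the subspace given by the proposition has dimension at least $n-m=d$. By \eqref{eq: twist}, $\Lv\tilde f$ is positive definite on it. So $\widetilde K$ is a $d$-barrier.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} \eqref{item: neg}]
Let $X$, $E$, $L$ and $\widetilde K$ be as above, and let $k=n-d(d+2)\ge0$, where $n$ is now the dimension in the theorem. The bundle
$$\big(E\oplus L^{\oplus(r-2)}\big)\boxtimes\OO_{\PP^k}(1)$$
on $X\times\PP^k$ is ample of rank $r$. The tensor products of elements of $\widetilde K$ with unit vectors of $\OO_{\PP^k}(-1)$ form a $d$-barrier for it, since the Levi forms are unchanged in the directions of $X$. Now apply Lemma \ref{lem: barrier} (1) and inequality \eqref{eq: herm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
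Let $E\to X$ be as in Proposition \ref{prop: example}. The zero section of $\overline E$ has normal bundle $E$, so (2) follows from Lemma \ref{lem: barrier} (3).

For (1), let $\tau\colon\PP(E)\to X$ be the projection and $S=\OO(-1)$. We have $\dim\PP(E)=(d+1)^2$, and $S$ is not $d$-positive by Lemma \ref{lem: barrier} (2). For $k\ge2$, relative duality gives $\tau_*S^k=0$ and $R^1\tau_*S^k=\operatorname{Sym}^{k-2}E\otimes\det E$. Since $E$ is ample, for every line bundle $M$ on $X$ we obtain
$$H^i(\PP(E),S^k\otimes\tau^*M)=H^{i-1}(X,\operatorname{Sym}^{k-2}E\otimes\det E\otimes M)=0$$
for $i\ge2$ and $k\gg0$. It suffices to check $1$-ampleness on the negative powers of one ample line bundle \cite[Lemma 2.1]{Ott}. These have the form $S^j\otimes\tau^*M$, so $S$ is $1$-ample.
\end{proof}

\subsection{Construction of a partially positive norm}\label{sec: pos}

Let $E$ now be any ample bundle of rank $r$ on an $n$-fold $X$. Put $p=\lceil n/r\rceil$, so that
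\begin{equation}\label{eq: count}
r(p-1)<n.
\end{equation}
Fix a Hermitian metric $\omega$ on $X$ and a Hermitian norm $|\cdot|$ on $E^*$.

Following Kobayashi \cite{Kob}, we regard the dual of a positively curved metric on $\OO_{\PP(E^*)}(1)$ as a function $\Phi\colon E^*\to[0,\infty)$. It satisfies $\Phi(t\xi)=|t|\Phi(\xi)$ and is smooth and positive off the zero section, but it need not be convex. The form $\Lv\log\Phi$ is the pullback of a positive definite form on $\PP(E^*)$. After rescaling $\Phi$, there are constants $\varepsilon,C_0>0$ such that
\begin{equation}\label{eq: Phi}
\Lv\log\Phi\ge3\varepsilon\omega,\qquad|\xi|\le\Phi(\xi),\qquad|\Phi(\xi)-\Phi(\xi')|\le C_0|\xi-\xi'|,
\end{equation}
where $\omega$ is pulled back to $E^*$, and $\xi,\xi'$ lie in the same fiber.

\begin{defn}
A norm $G\le|\cdot|$ on $E^*$ is a \textit{supersolution} if it has the following property. At every extreme point $\xi_0$ of a unit ball $B_x=\{\xi\in E_x^*\mid G(\xi)\le1\}$ with $|\xi_0|>1$, there is a test $(\xi,f)$ such that $\Lv f\le\varepsilon\omega$ on a subspace of $T_xX$ of codimension at most $p-1$.
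\end{defn}

The norm $|\cdot|$ itself is a supersolution. The next estimate is the only step that uses ampleness.

\begin{prop}\label{prop: apriori}
There is a constant $C$ such that $|\cdot|\le CG$ for every supersolution $G$.
\end{prop}

\begin{proof}
Let $M$ be the maximum of $\Phi$ on the compact set $\{G\le1\}$, so that $\Phi\le MG$. By \eqref{eq: Phi}, it suffices to bound $M$. Suppose that $M$ is attained at $\xi_0\in B_x$. Then $G(\xi_0)=1$.

We first show that $\xi_0$ is a convex combination of at most $r$ extreme points. Let $\mathcal F$ be the face of $B_x$ that contains $\xi_0$ in its relative interior. By the Hahn--Banach theorem, there is $v\in E_x$ with $\xi_0(v)=1$ and $|\xi(v)|\le1$ on $B_x$. Then $\mathcal F$ lies in the affine hyperplane $\{\xi(v)=1\}\simeq\mathbb C^{r-1}$. If $\dim_{\mathbb R}\mathcal F\ge r$, then $\mathcal F$ contains a complex disc centered at $\xi_0$. This disc is immersed in $\PP(E_x^*)$, so $\log\Phi$ is strictly subharmonic on it. That is impossible at a maximum point. Hence $\dim_{\mathbb R}\mathcal F\le r-1$, and the theorems of Minkowski and Carath\'eodory give
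$$\xi_0=\sum_{j=1}^kc_j\zeta_j,\qquad k\le r,\quad c_j>0,\quad\sum_jc_j=1,$$
with each $\zeta_j$ extreme in $B_x$. Note that $|\zeta_j|\ge G(\zeta_j)=1$.

If $|\zeta_j|>1$, let $(\xi_j,f_j)$ be a test at $\zeta_j$ as in the definition of a supersolution. If $|\zeta_j|=1$, let $\xi_j$ be a holomorphic section through $\zeta_j$ whose covariant derivative vanishes at $x$, and put $f_j=\log|\xi_j|$. In this case $\Lv f_j\le C_1\omega$ at $x$, where $C_1>0$ depends only on the curvature of $|\cdot|$. In both cases $f_j(x)=0$.

By \eqref{eq: count}, the subspaces of codimension at most $p-1$ attached to the indices with $|\zeta_j|>1$ have a common unit vector. Let $t\mapsto x(t)$ be a holomorphic disc through $x$ tangent to this vector. Write
$$f_j(x(t))=\operatorname{Re}g_j(t)+\lambda_j|t|^2+o(|t|^2),$$
where $g_j$ is a holomorphic polynomial with $g_j(0)=0$. Put $\eta_j(t)=e^{-g_j(t)}\xi_j(x(t))$. For small $t$, we have
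\begin{align*}
G(\eta_j(t))&\le1+2\varepsilon|t|^2&&\text{if }|\zeta_j|>1,\\
|\eta_j(t)|&\le1+(C_1+1)|t|^2&&\text{if }|\zeta_j|=1.
\end{align*}
In the second case, $\eta_j(t)$ is within distance $(C_1+1)|t|^2$ of a vector on which $G\le|\cdot|\le1$. By convexity, $\eta(t)=\sum c_j\eta_j(t)$ is therefore within the same distance of a vector on which $G\le1+2\varepsilon|t|^2$. Using \eqref{eq: Phi}, we obtain
$$\Phi(\eta(t))\le M(1+2\varepsilon|t|^2)+C_0(C_1+1)|t|^2,$$
with equality at $t=0$. The curve $\eta$ is holomorphic, so taking the logarithm and applying $\partial_t\partial_{\bar t}$ at $t=0$ gives
$$3\varepsilon\le2\varepsilon+C_0(C_1+1)/M.$$
Thus $M\le C_0(C_1+1)/\varepsilon$.
\end{proof}

We now apply Perron's method, as in the theory of viscosity solutions \cite{CIL}. Let $G_\infty$ be the pointwise infimum of all supersolutions. It is upper semicontinuous, and we define tests for it in the same way as for norms.

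\begin{lem}\label{lem: perron}
The function $G_\infty$ is a complex norm on each fiber, and $C^{-1}|\cdot|\le G_\infty\le|\cdot|$. Every test for $G_\infty$ has at least $p$ eigenvalues that are $\ge\varepsilon$ with respect to $\omega$.
\end{lem}

\begin{proof}
Given supersolutions $G_1$ and $G_2$, put
$$G(\xi)=\min\{G_1(\xi_1)+G_2(\xi_2)\mid\xi_1+\xi_2=\xi\}.$$
This is a continuous norm, and its unit ball is the convex hull of the unit balls of $G_1$ and $G_2$. An extreme point of this hull is extreme in the unit ball of some $G_i$. Since $G\le G_i$, a test for $G_i$ at that point is also a test for $G$. So $G$ is a supersolution, and the family of supersolutions is directed downward. Together with Proposition \ref{prop: apriori}, this proves the first assertion.

Suppose that a test $(\xi,f)$ at a point over $x$ has at most $p-1$ eigenvalues $\ge\varepsilon$. Then $\Lv f<\varepsilon\omega$ on a subspace of codimension $p-1$, and this condition is open. In coordinates $y$ centered at $x$, add a small positive multiple of $|y|^2$ to $f$, and then subtract a still smaller positive constant. We obtain a closed ball $\overline U$ around $x$, on which $\xi$ does not vanish and the condition on $\Lv f$ holds at each point, such that
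\begin{equation}\label{eq: bump}
\log G_\infty(\xi)<f\ \text{ on }\partial U,\qquad f(x)<\log G_\infty(\xi(x)).
\end{equation}
The family is directed and $\partial U$ is compact. So some supersolution $G$ satisfies $\log G(\xi)<f$ on $\partial U$. For $y\in\overline U$ and $\zeta\in E_y^*$, define
$$G'(\zeta)=\min_{t\in\mathbb C}\big\{G\big(\zeta-te^{-f(y)}\xi(y)\big)+|t|\big\}.$$
This agrees with $G$ near $\partial U$, so it extends by $G$ to a continuous norm $G'\le G$ on $E^*$.

An extreme point of a unit ball of $G'$ is of one of two kinds. It may be extreme for $G$, in which case a test for $G$ there is a test for $G'$. Otherwise it equals $e^{\sqrt{-1}\theta-f(y)}\xi(y)$ for some $y\in U$ and $\theta\in\mathbb R$. Then $\big(e^{\sqrt{-1}\theta-f(y)}\xi,\,f-f(y)\big)$ is a test of the required kind, because $\log G'(\xi)\le f$ on $U$. So $G'$ is a supersolution, and
$$\log G_\infty(\xi(x))\le\log G'(\xi(x))\le f(x).$$
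This contradicts \eqref{eq: bump}.
\end{proof}

It remains to make $G_\infty$ continuous. We regularize in charts and glue by Richberg's method \cite{Ric}.

\begin{proof}[Proof of Theorem \ref{thm: main} \eqref{item: pos}]
Choose finitely many coordinate balls $U_k'\Subset U_k\Subset U_k''$ such that the $U_k'$ cover $X$. We assume that the coordinates, and a holomorphic trivialization of $E^*$, are defined near each $\overline{U_k''}$. For $\delta,\rho>0$ and $x\in\overline{U_k}$, use these to define
$$G_k(x,\xi)=\sup_{y\in\overline{U_k''}}G_\infty(y,\xi)\,\big(1+|x-y|/\rho\big)^{-\delta}.$$
This is a norm in $\xi$. It is continuous, since for $\xi\ne0$ its logarithm is $(\delta/\rho)$-Lipschitz in $x$. By Lemma \ref{lem: perron}, there is a constant $C_2$ with $G_\infty(y,\xi)\le C_2G_\infty(x,\xi)$ for all $x,y\in\overline{U_k''}$. So the supremum is attained at a point $y$ with $|x-y|\le\rho\,C_2^{1/\delta}$. We will choose $\delta$ first and then take $\rho$ small.

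Let $(\xi,f)$ be a test for $G_k$ over $x\in U_k$, and let the supremum be attained at $y=x+z$. Then
$$\big(\xi(\cdot-z),\ f(\cdot-z)+\delta\log(1+|z|/\rho)\big)$$
is a test for $G_\infty$ over $y$. For small $\rho$, Lemma \ref{lem: perron} therefore shows that $\Lv f\ge\frac\varepsilon2\omega$ on a $p$-dimensional subspace of $T_xX$.

We next compare two charts. There is a constant $\Lambda\ge1$, independent of $\delta$ and $\rho$, such that the coordinate changes distort small distances near $\overline{U_k}\cap\overline{U_l}$ by a factor of at most $\Lambda$. The constant extensions of $\xi\in E_x^*$ in the two trivializations differ at $y$ by $O(|x-y|\,|\xi|)$. Since $G_\infty$ is a norm comparable to $|\cdot|$, its values on them agree up to a factor $1+O(|x-y|)$. Hence, for fixed $\delta$ and small $\rho$,
\begin{equation}\label{eq: overlap}
G_k\le(2\Lambda)^\delta G_l\quad\text{over }\overline{U_k}\cap\overline{U_l}.
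\end{equation}

Fix smooth functions $\chi_k\colon\overline{U_k}\to[-1,0]$, equal to $0$ on $U_k'$ and to $-1$ near $\partial U_k$. Put $\tau=\delta\log(3\Lambda)$ and
$$G(x,\xi)=\max_{k\,:\,x\in U_k}e^{\tau\chi_k(x)}G_k(x,\xi).$$
By \eqref{eq: overlap}, the $k$-th term does not attain the maximum near $\partial U_k$ when $\xi\ne0$. So $G$ is a continuous norm on $E^*$. Let $(\xi,f)$ be a test for $G$, and let the $k$-th term attain the maximum at the point of contact. Then $(\xi,f-\tau\chi_k)$ is a test for $G_k$. Therefore
$$\Lv f\ge\tfrac\varepsilon2\,\omega+\tau\Lv\chi_k$$
on a $p$-dimensional subspace. If $\delta$ was chosen small enough, the right-hand side is positive definite for every $k$. This completes the proof.
\end{proof}

\section{Some remarks on remaining questions}\label{sec: rem}

Let $D(r,n)$ be the least integer such that the dual of every ample bundle of rank $r$ on a projective $n$-fold has a norm whose tests have at most $D(r,n)$ nonpositive eigenvalues. For $r\ge2$, Theorem \ref{thm: main} says that
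$$\lfloor\sqrt{n+1}\rfloor-1\ \le\ D(r,n)\ \le\ n-\lceil n/r\rceil.$$
We have not determined the order of growth of $D(r,n)$, even for $r=2$. The square root comes from Lemma \ref{lem: special}, which uses about $d$ points with about $d$ conditions at each. The quotient $n/r$ comes from intersecting $r$ subspaces in Proposition \ref{prop: apriori}. A similar count governs the smoothing theorem of Diederich and Forn\ae ss \cite{DF}.

The norm in Theorem \ref{thm: main} \eqref{item: pos} is only continuous and convex. We do not know whether it can be taken smooth or Hermitian when $1<r<n$. Perron's method does not apply to Hermitian norms directly, because the convex hull of two ellipsoids need not be an ellipsoid.

A system of equations in the spirit of \cite{Dem21,Mur} might give a Hermitian version. Theorem \ref{thm: main} \eqref{item: neg} limits what such a system can achieve. If $n\ge d(d+2)$, then no system whose solutions make at least $n-d+1$ eigenvalues of every $\Theta_h(v)$ nonnegative can be solvable on all ample bundles of rank two.

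\begin{thebibliography}{Dem21}

\bibitem[AG]{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem[CF]{CF} F. Campana and H. Flenner, \emph{A characterization of ample vector bundles on a curve}, Math. Ann. \textbf{287} (1990), 571--575.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[Dem99]{Dem99} J.-P. Demailly, \emph{Pseudoconvex-concave duality and regularization of currents}, Several Complex Variables, MSRI Publ. \textbf{37}, Cambridge Univ. Press, 1999, 233--271.

\bibitem[Dem21]{Dem21} J.-P. Demailly, \emph{Hermitian--Yang--Mills approach to the conjecture of Griffiths on the positivity of ample vector bundles}, Sb. Math. \textbf{212} (2021), 305--318.

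\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Holomorphic line bundles with partially vanishing cohomology}, Proceedings of the Hirzebruch 65 Conference on Algebraic Geometry, Bar-Ilan Univ., 1996, 165--198.

\bibitem[DF]{DF} K. Diederich and J. E. Forn\ae ss, \emph{Smoothing $q$-convex functions and vanishing theorems}, Invent. Math. \textbf{82} (1985), 291--305.

\bibitem[DX]{DX} Y.-H. Du and S.-Y. Xie, \emph{Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[Gri]{Gri} P. A. Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, Global Analysis, Univ. Tokyo Press, 1969, 185--251.

\bibitem[HM]{HM} L. R. Hunt and J. J. Murray, \emph{$q$-plurisubharmonic functions and a generalized Dirichlet problem}, Michigan Math. J. \textbf{25} (1978), 299--316.

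\bibitem[Kob]{Kob} S. Kobayashi, \emph{Negative vector bundles and complex Finsler structures}, Nagoya Math. J. \textbf{57} (1975), 153--166.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LeP]{LeP} J. Le Potier, \emph{Annulation de la cohomologie \`a valeurs dans un fibr\'e vectoriel holomorphe positif de rang quelconque}, Math. Ann. \textbf{218} (1975), 35--53.

\bibitem[LZZ]{LZZ} C. Li, C. Zhang and X. Zhang, \emph{Mean curvature positivity and rational connectedness}, Adv. Math. \textbf{483} (2025), 110673.

\bibitem[LW]{LW} K. Liu and X. Wan, \emph{Stable ample vector bundles without semipositive Kobayashi curvature}, arXiv:2609.37309.

\bibitem[Mur]{Mur} R. Murakami, \emph{An analytic proof of Griffiths' conjecture on compact Riemann surfaces}, arXiv preprint, September 2025.

\bibitem[OAI]{OAI} OpenAI, \emph{Ample rank-two bundles on the quadric surface without Griffiths-positive metrics}, preprint, September 2026, \url{github.com/openai/math}.

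\bibitem[Ott]{Ott} J. C. Ottem, \emph{Ample subvarieties and $q$-ample divisors}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem[Ric]{Ric} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem[Ume]{Ume} H. Umemura, \emph{Some results in the theory of vector bundles}, Nagoya Math. J. \textbf{52} (1973), 97--128.

\bibitem[Yang]{Yang} X. Yang, \emph{A partial converse to the Andreotti--Grauert theorem}, Compos. Math. \textbf{155} (2019), 89--99.

\end{thebibliography}

\end{document}
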